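# Topological caging beyond spin waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the full nonlinear XY model, vortices included, on Klein bottles and Möbius strips. Spin-wave theory predicts that a twist cages the global orientation, so that its fluctuations reach a plateau which stays finite in the thermodynamic limit. We prove that this happens if and only if the temperature is at most the Berezinskii–Kosterlitz–Thouless (BKT) temperature. Above that temperature the plateau diverges as the logarithm of the system length. At and below it, the plateau grows logarithmically with the aspect ratio, whereas spin waves predict linear growth. We also show that the spin-wave value is a lower bound to first order at every size, and that it is asymptotically exact in a joint limit of low temperature and large size.

---

The topology of a domain can remove a symmetry of the local interactions. A planar spin carried around a Möbius strip or a Klein bottle returns reflected, which leaves only two uniform states. Such surfaces have been used to probe criticality through the Ising magnetization [1] and a universal entropy [2]. Spera, Fotso Ndefo, Burns and Mietke [3] recently found that the mean orientation of XY spins, which diffuses on a torus, is confined on a Klein bottle. They named this *topological caging*. From the linearized dynamics they obtained the plateau $Tp/6$ in the thermodynamic limit (TDL), where $T$ is the temperature and $p$ the aspect ratio.

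The linear theory has no vortices and predicts caging at every temperature. Going beyond it is delicate because the magnetization per site vanishes in the TDL. Its direction is a ratio of vanishing quantities, so correlations must be known up to constant factors. The classical upper and lower bounds [4–6] do not even have matching exponents. Sharp asymptotics have recently been obtained for the XY model in a square with aligned boundary, at low or critical temperature [7], and for the low-temperature Villain model in the plane [8]. These results cover neither twisted surfaces nor the whole BKT phase, and we do not use them.

In this Letter we determine the temperatures at which the nonlinear model is caged, and we find the plateau up to a bounded term at every temperature. Complete proofs are given in the Supplementary Materials (SM).

*Nonlinear model on a twisted lattice.* We use the double cover $\Omega=\mathbb Z_{2L}\times\mathbb Z_w$ of Ref. [3]. A site $u=(x,y)$ has the image $u'=(x+L,-y)$, and $\theta_{u'}=-\theta_u$. The $N=Lw$ independent spins lie in $\mathcal D=\{0\le x<L\}$, and $p=L/w$. Deleting the row $y=0$ turns this Klein bottle into a Möbius strip with a free edge. The spins obey

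$$
\partial_t\theta_u=\gamma\sum_{v\sim u}\sin(\theta_v-\theta_u)+\sqrt{2D_r}\,\zeta_u ,\tag{1}
$$

with independent white noises $\zeta_u$, $u\in\mathcal D$. We work in the stationary state. It has weight $\exp[K\sum_{uv}\cos(\theta_u-\theta_v)]$, where $K=1/T=\gamma/D_r$ and each bond of the surface is counted once.

Write $M=\sum_{u\in\mathcal D}e^{i\theta_u}=X+iY=|M|e^{i\Theta}$. The unwound angle $\Theta$ is not a function of the spin configuration, and in the nonlinear model it can drift through slips between the two uniform states. We therefore measure orientation fluctuations by

$$
\sigma^2(t)=-\frac12\ln\frac{\big\langle |M(t)|^2|M(0)|^2\cos 2[\Theta(t)-\Theta(0)]\big\rangle}{\langle|M|^4\rangle}.\tag{2}
$$

For constant $|M|$ and Gaussian angle increments, this equals the mean squared displacement studied in Ref. [3].

The numerator is the autocorrelation of $M^2$ under a reversible elliptic diffusion on a compact connected space. It is thus $|\langle M^2\rangle|^2$ plus decaying exponentials with non-negative weights. Hence $\sigma^2(t)$ increases to

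$$
\sigma^2_\infty=\frac12\ln\frac{\langle|M|^4\rangle}{|\langle M^2\rangle|^2}.\tag{3}
$$

On a torus $\langle M^2\rangle=0$, and $\sigma^2(t)$ grows without bound.

*Caging ends at the BKT transition.* Let $T_c$ be the BKT temperature of the square lattice. Fix $T>0$ and $p_0>0$. Our main result is that there are constants $C$ and $w_0$, depending only on $T$ and $p_0$, such that every Klein bottle and Möbius strip with $w\ge w_0$ and $p\ge p_0$ satisfies

$$
\big|\sigma_\infty^2-\ln(1+p)\big|\le C\qquad\text{if }T\le T_c,\tag{4a}
$$

$$
\big|\sigma_\infty^2-\ln L\big|\le C\qquad\text{if }T> T_c.\tag{4b}
$$

At fixed aspect ratio, fluctuations are therefore bounded uniformly in time and size **exactly when $T\le T_c$**.

The static counterpart of Eq. (4) concerns the anisotropy of the polarization,

$$
\mathcal A=\frac{\langle X^2-Y^2\rangle}{\langle X^2+Y^2\rangle}\asymp
\begin{cases}1/(1+p),&T\le T_c,\\ 1/L,&T>T_c,\end{cases}\tag{5}
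$$

where $\asymp$ denotes equality up to bounded factors. The critical point belongs to the caged phase, so the anisotropy vanishes discontinuously in the TDL.

Caging is also felt far from the seam where $\mathcal D$ is glued. On a Klein bottle with fixed $p$ and $T\le T_c$, the plateau stays bounded when $M$ is summed over any square in $\mathcal D$ whose side is a fixed fraction of $w$ (SM B.3).

*Loss of boundary memory.* Let $\Lambda_n=[-n,n]^2\cap\mathbb Z^2$, and let $\mu(n)=\langle\cos\theta_0\rangle$ when the spins on $\partial\Lambda_n$ are fixed to zero. Making the boundaries of two disjoint boxes rigid bounds a correlation from above by $\mu^2$. Cutting out a free planar rectangle bounds it from below. We show that these two bounds match throughout the BKT phase.

To do so we use the Ising clusters of the two spin components [9], whose monotonicity was recently exploited above $T_c$ in Ref. [10]. The two extreme boundary conditions for these clusters differ by a quarter turn of the spins. As in the Mermin–Wagner argument [11], such a turn costs bounded free energy across an annulus. We deduce that changing the cluster boundary condition on $\Lambda_{2n}$ changes all cluster probabilities in $\Lambda_n$ by at most a constant factor. Rotations have also been combined with cluster crossings to prove exponential decay in the Heisenberg model [12].

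For $T\le T_c$, this comparison yields open circuits at every scale, the matching lower bound, and

$$
\mu(R)\ge c\,(r/R)^{1-\delta}\mu(r),\qquad 1\le r\le R,\tag{6}
$$

for some $\delta>0$. By Eq. (6), $\langle|M|^2\rangle$ is dominated by pairs of spins at distances of order $w$. At fixed $p$, a finite fraction of such pairs is correlated through the twist, and these pairs produce the anisotropy.

*Range of validity of spin-wave theory.* On the Klein bottle, set

$$
s=\frac{T(L^2+2)}{6Lw},
$$

which tends to the value $Tp/6$ of Ref. [3]. A Bogoliubov-type inequality [13] gives, for all $T$ and all $L,w\ge3$,

$$
\sigma_\infty^2\ \ge\ \frac12\ln\frac{1+4s}{1+2s}\ \ge\ s-3s^2 .\tag{7}
$$

Nonlinear effects thus cannot tighten the cage at first order, however large the system. In the other direction,

$$
\sigma_\infty^2/s\to1\qquad\text{as }T\ln N\to0\text{ at fixed }p.\tag{8}
$$

This establishes the coefficient $1/6$ for the nonlinear model at all sizes $N=e^{o(1/T)}$. A related joint limit for planar gradient fields was treated in Ref. [14]. At fixed $T\le T_c$, however, Eq. (4a) shows that the linear law in $p$ fails for the magnetization of long systems.

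We have shown that topological caging in the TDL is equivalent to quasi-long-range order in the planar model. Two questions remain open. We have not proved that $\sigma_\infty^2$ converges in the TDL at fixed $T\le T_c$, only that it stays between two positive constants. Our constant $C$ is also not uniform as $T\to0$, so Eq. (8) is not established when the TDL is taken first. Extending the scaling limits of Ref. [7] to twisted surfaces is a natural route to both.

## Methods

*Conventions.* Distances are taken in the maximum norm. Positive constants $c,C$ may change from line to line. They depend only on $T$ and $p_0$ unless stated otherwise.

*Results taken from the literature.* Besides Griffiths' inequalities and the standard Fortuin–Kasteleyn (FK) representation [20], we use the following.

- **Ginibre** [15]. For a weight $\exp\sum_kJ_k\cos(k\cdot\theta)$ with integer vectors $k$ and $J_k\ge0$, every $\langle\cos(l\cdot\theta)\rangle$ with integer $l$ is non-negative and non-decreasing in each $J_k$. This covers the seam bonds $\cos(\theta_u+\theta_v)$. It also shows that $\mu$ is non-increasing.
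- **BKT dichotomy** [6, Theorem 1]. There is $T_c\in(0,\infty)$ such that the free two-point function on $\mathbb Z^2$ decays exponentially for $T>T_c$, and is at least $c/|u-v|$ for $T\le T_c$.
- **Crossings** [16, Theorem 1]. There is an increasing homeomorphism $\psi$ of $[0,1]$ with the following property. Let a bond percolation be positively associated and invariant under the symmetries of $\mathbb Z^2$. If it crosses a $2n\times8n$ rectangle the short way with probability $q$, then it crosses the long way with probability at least $\psi(q)$.
- **Lee–Yang** [17]. For plane rotators whose component couplings satisfy $J^x\ge|J^y|$ on each bond, and any set of sites $\mathcal W$, the function $\langle\exp(z\sum_{u\in\mathcal W}\cos\theta_u)\rangle$ has only imaginary zeros.
- **Log-supermodularity** [18]. On a product of ordered sets, the property $F(\alpha\vee\beta)F(\alpha\wedge\beta)\ge F(\alpha)F(\beta)$ survives integration over some coordinates. Such a density is positively associated, and its conditional laws increase with the conditioned coordinates.
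- **Convexity** [19]. Marginals of log-concave functions are log-concave. A density $e^{-V}$ on a convex set, with $V''\ge H_0>0$, satisfies $\operatorname{Var}F\le\langle(\overline{\nabla F},H_0^{-1}\nabla F)\rangle$.

---

# Supplementary Materials

Section A proves the planar estimates, including Eq. (6). Section B transfers them to twisted surfaces and proves Eqs. (4) and (5). Section C proves Eqs. (7) and (8).

## A. Planar estimates

### A.1 Cluster representation

Consider a finite subgraph of $\mathbb Z^2$ with a set $B$ of boundary sites. The free model has $B=\emptyset$. Following Refs. [9,10], write

$$
\cos\theta_u=\epsilon_ua_u,\qquad \sin\theta_u=\tilde\epsilon_ub_u,\qquad b_u=\sqrt{1-a_u^2},
$$

with signs $\epsilon_u,\tilde\epsilon_u$ and amplitudes $a_u\in[0,1]$.

A boundary condition $\xi=(a|_B,W,\tilde W)$ fixes the amplitudes on $B$. It also specifies two sets of pairs in $B$, on which the signs $\epsilon$ and $\tilde\epsilon$ respectively must agree. Summing over signs gives the amplitudes the weight $I(a,W)I(b,\tilde W)$ relative to a product measure, where

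$$
I(a,W)=\sum_\epsilon e^{K\sum_{uv}a_ua_v\epsilon_u\epsilon_v}\prod_{uv\in W}\mathbf 1[\epsilon_u=\epsilon_v].
$$

We say that $\xi$ increases when $a|_B$ and $W$ increase and $\tilde W$ decreases. The largest condition, $+$, aligns all boundary spins in a common direction $\pm\mathbf e_x$. The smallest, $-$, aligns them in a common direction $\pm\mathbf e_y$.

Each constraint is the limit $J\to\infty$ of a factor $e^{J(\epsilon_u\epsilon_v-1)}$. By Griffiths' inequalities, all mixed second derivatives of $\ln I$ in the amplitudes and these couplings are non-negative. So $I$ is log-supermodular. Reversing the order of every variable preserves this property. Therefore $I(a,W)I(b,\tilde W)$ is jointly log-supermodular in $\xi$ and the remaining amplitudes.

Given the amplitudes, let $\omega,\tilde\omega$ be the FK bond configurations of the two Ising models. Let $P^\xi$ be the law of $(a,\omega,\tilde\omega)$, with mean $E^\xi$. Its weight is a product of single-bond factors, times $2$ for each cluster of $\omega\cup W$ and of $\tilde\omega\cup\tilde W$. The signs are independent fair coins on these clusters. A subscript $n$ indicates the box $\Lambda_n$ with $B=\partial\Lambda_n$, and $\leftrightarrow$ means connection in $\omega$. Three properties follow.

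- *Markov property.* Take a box with no site of $B$ in its interior. Given all bonds outside the box and all amplitudes outside its interior, the law in the box is $P^\xi$ for some $\xi$.
- *Monotonicity.* Increasing functions of $(a,\omega)$ are positively correlated (FKG), and their means increase with $\xi$. Both statements hold for $a$ by log-supermodularity. They extend to $(a,\omega)$ because, given $a$, the law of $\omega$ is positively associated and increases with $a$ and $W$.
- *Correlations.* Averaging over signs gives

$$
\langle\cos(\theta_u-\theta_v)\rangle_{\rm free}=2E^{\rm free}[a_ua_v\mathbf 1_{u\leftrightarrow v}],\qquad
\mu(n)=E_n^+[a_0\mathbf 1_{0\leftrightarrow\partial\Lambda_n}].\tag{A1}
$$

By the first two properties, the laws of $\omega$ under $P_n^+$ decrease to a limit $\mathbb P$. This limit is positively associated and invariant under lattice symmetries.

### A.2 Comparison of boundary conditions

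We show that for all $T$, $n\ge1$ and $\xi$, and every function $F\ge0$ of $(a,\omega,\tilde\omega)$ in $\Lambda_n$,

$$
\kappa^{-1}E^+_{2n}F\le E^\xi_{2n}F\le\kappa\,E^+_{2n}F,\qquad\kappa=e^{3\pi^2K}.\tag{A2}
$$

Consider the annulus formed by the bonds of $\Lambda_{2n}$ that are not in $\Lambda_n$. Let $Z(\chi,\xi)$ be its partition function with inner boundary condition $\chi$ and outer boundary condition $\xi$. The configuration in $\Lambda_n$ determines $\chi$ through its boundary amplitudes and connections. Its marginal weight is $Z(\chi,\xi)$ times a factor independent of $\xi$. On $\Lambda_n$, the density of $P^\xi_{2n}$ relative to $P^+_{2n}$ is thus $\mathcal R/E^+_{2n}\mathcal R$, where

$$
\mathcal R(\chi,\xi)=\frac{Z(\chi,\xi)Z(+,+)}{Z(\chi,+)Z(+,\xi)}.
$$

Since $Z$ is log-supermodular, $\mathcal R$ is non-increasing in each argument. Hence $1\le\mathcal R\le\mathcal R(-,-)$.

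Let $z(\alpha)$ be the XY partition function of the annulus with inner spins at angle $\alpha$ and outer spins at angle $0$. Rotation invariance gives

$$
\mathcal R(-,-)=\left[\frac{z(0)+z(\pi)}{2z(\pi/2)}\right]^2 .
$$

We have $z(\pi)\le z(0)$, because $e^{K\cos\theta}$ has positive Fourier coefficients.

To bound $z(\alpha)$ from below, substitute $\theta\to\theta+\alpha f$ with $f_u=2-|u|/n$. Then

$$
\sum(\nabla f)^2=n^{-2}\sum_{k=n}^{2n-1}4(2k+1)=12 .
$$

In the ensemble with $\alpha=0$ we have $\langle\sin\nabla\theta\rangle=0$. Jensen's inequality therefore gives

$$
\frac{z(\alpha)}{z(0)}\ge\exp\Big[-K\sum\big(1-\cos\alpha\nabla f\big)\Big]\ge e^{-6K\alpha^2}.
$$

So $\mathcal R(-,-)\le\kappa$, which proves Eq. (A2). By the Markov property, $E^\xi_{2n}$ may be replaced in Eq. (A2) by the mean in any larger domain. For events of $\omega$ it may be replaced by $\mathbb P$.

### A.3 Circuits and exponential decay

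Let $q_n=P^+_{4n}(\Lambda_n\leftrightarrow\partial\Lambda_{2n})$. We first show that

$$
\mu(R)\le\big(8\,q_n^{1/289}\big)^{k},\qquad k=\lfloor R/n\rfloor-6\ge1.\tag{A3}
$$

Take an open path from $0$ to $\partial\Lambda_R$ and follow it until it reaches $\partial\Lambda_{R-5n}$. Round its sites to $n\mathbb Z^2$ and erase loops. This gives a self-avoiding sequence of at least $k$ grid points, with diagonal steps allowed. Each point $z$ satisfies $z+\Lambda_n\leftrightarrow z+\partial\Lambda_{2n}$ and $z+\Lambda_{4n}\subset\Lambda_R$.

There are at most $8^k$ choices for the first $k$ points. Among them, at least $k/17^2$ have disjoint boxes $z+\Lambda_{4n}$. The Markov property and monotonicity give a factor $q_n$ for each such box, which proves Eq. (A3).

*The case $T>T_c$.* In the free model on $\Lambda_{4n}$ each angle is uniform, so $P(a_u<t)\le t$. Let $g$ denote the free correlation of $u$ and $v$. Equation (A1) gives $P(u\leftrightarrow v)\le 2t+g/t^2$, and the choice $t=g^{1/3}$ gives $3g^{1/3}$. Ginibre's inequality, the BKT dichotomy, Eq. (A2) and a union bound then imply $q_n\to0$. By Eq. (A3),

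$$
\mu(R)\le Ce^{-cR}\qquad(T>T_c).\tag{A4}
$$

*The case $T\le T_c$.* Pinning all spins outside two disjoint boxes bounds the planar two-point function by $\mu(\lfloor|u-v|/3\rfloor)^2$. So $\mu$ cannot decay exponentially, and Eq. (A3) forces $q_n\ge8^{-289}$ for all $n$. By Eq. (A2), $\mathbb P(\Lambda_{2n}\leftrightarrow\partial\Lambda_{4n})\ge c$.

Such a connection crosses $[2n,4n]\times[-4n,4n]$, or one of its three rotations, the short way. By the crossing theorem, each of these rectangles is crossed the long way with probability at least $c$. Four long crossings imply the event $O_n$ that $\{2n\le|u|\le4n\}$ contains an open circuit around the origin. FKG and Eq. (A2) give

$$
\mathbb P(O_n)\ge c_0,\qquad P^\xi_{8n}(O_n)\ge c_0\qquad\text{for all }n\ge1\text{ and all }\xi.\tag{A5}
$$

### A.4 Lower bound in a free rectangle

Let $T\le T_c$. Let $Q$ be a free rectangle with sides at most $kn$, and let $u,v$ be at distance at least $10n$ from its boundary. We claim that

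$$
\langle\cos(\theta_u-\theta_v)\rangle_Q\ge 2\kappa^{-2}c_0^{\,k^2}\mu(10n)^2.\tag{A6}
$$

Require a translate of $O_n$ around every $z\in2n\mathbb Z^2$ with $z+\Lambda_{8n}\subset Q$. There are at most $k^2$ such points. Circuits around adjacent grid points both surround their midpoint, and each reaches distance $4n$ from the center of the other. Neither can lie strictly inside the other, so they intersect. All the circuits thus belong to one cluster.

A path from $u$ to $u+\partial\Lambda_{5n}$ meets the circuit around the grid point nearest to $u$. By Eqs. (A1) and (A2),

$$
E^{\rm free}[a_u\mathbf 1_{u\leftrightarrow u+\partial\Lambda_{5n}}]\ge\kappa^{-1}\mu(10n).
$$

The same holds for $v$. FKG, together with Eqs. (A1) and (A5), now gives Eq. (A6).

### A.5 Regularity of the center magnetization

Let $T\le T_c$, $R=8^kr$ with $k\ge1$, and $\Pi=\mathbb P(\Lambda_r\leftrightarrow\partial\Lambda_R)$. We first show that

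$$
\Pi\ge c\,k\,8^{-k}.\tag{A7}
$$

For integers $2\cdot8^k\le i\le4\cdot8^k$, let $A_i$ be the event that $(ir,0)+\Lambda_r$ is connected to the row $y=R$. Then $\mathbb P(A_i)\le\Pi$. Let $\mathcal N$ count the events $A_i$ that occur. The event $O_R$ implies $\mathcal N\ge1$.

Let $U_i$ count the indices $j\in\{0,\dots,k-1\}$ for which the translate of $O_{8^jr}$ around $(ir,0)$ occurs. On $A_i$, each of these circuits is connected to the row $y=R$. It also meets the segment $[2R,4R]\times\{0\}$ at a distance between $2\cdot8^jr$ and $4\cdot8^jr$ from $(ir,0)$. It therefore produces an event $A_l$ with $2\cdot8^j\le|l-i|\le4\cdot8^j$. These ranges are disjoint, so $\mathcal N\ge1+U_i$ on $A_i$.

Revealing the annuli from the outside in and using Eq. (A5) shows that $U_i$ dominates a binomial variable with parameters $k$ and $c_0$. Thus $\mathbb E[(1+U_i)^{-1}]\le1/(c_0k)$. Since $(1+U_i)^{-1}$ is decreasing, FKG gives

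$$
c_0\le\mathbb P(\mathcal N\ge1)=\sum_i\mathbb E\frac{\mathbf 1_{A_i}}{\mathcal N}\le\sum_i\mathbb P(A_i)\,\mathbb E\frac1{1+U_i}\le\frac{3\cdot8^k\,\Pi}{c_0k}.
$$

This is Eq. (A7).

The events $0\leftrightarrow\partial\Lambda_{4r}$, $O_r$ and $\Lambda_r\leftrightarrow\partial\Lambda_R$ together connect $0$ to $\partial\Lambda_R$. Apply FKG under $P^+_R$, which dominates $\mathbb P$, and use Eq. (A2) for the first event. This gives

$$
\mu(8^kr)\ge\kappa^{-1}\mu(8r)\,c_0\,\Pi\ge c\,k\,8^{-k}\mu(8r).
$$

Fix $k\ge2$ with $ck\ge16$, and put $\lambda=8^{k-1}$. Then $\mu(\lambda n)\ge(2/\lambda)\mu(n)$ whenever $n$ is a multiple of $8$. Iterate along $n=8\lambda^j$, interpolate by monotonicity, and use $\mu(8)>0$ for $r<8$. This proves Eq. (6) with $\delta=\ln2/\ln\lambda$.

## B. Orientation fluctuations on twisted surfaces

### B.1 Reduction to the anisotropy

For $u,v\in\Omega$ let $G(u,v)=\langle\cos(\theta_u-\theta_v)\rangle\ge0$, and let $\mathcal D'$ be the image of $\mathcal D$. Then

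$$
\langle|M|^2\rangle=\sum_{u,v\in\mathcal D}G(u,v),\qquad
\langle M^2\rangle=\sum_{u\in\mathcal D,\ v\in\mathcal D'}G(u,v),\tag{B1}
$$

and $\mathcal A=\langle M^2\rangle/\langle|M|^2\rangle$.

Seam bonds have $J^x=K=-J^y$, so the Lee–Yang theorem applies. As in Ref. [21], Hadamard factorization gives $\langle e^{zX}\rangle=\prod_j(1+z^2/t_j^2)$ with real $t_j$. The fourth cumulant is then non-positive, so $\langle X^4\rangle\le3\langle X^2\rangle^2$.

Every term in the expansion of $16X^4=(M+\bar M)^4$ has a non-negative mean. Hence $6\langle|M|^4\rangle\le16\langle X^4\rangle\le48\langle|M|^2\rangle^2$. Together with $\langle|M|^4\rangle\ge\langle|M|^2\rangle^2$, this gives

$$
-\ln\mathcal A\le\sigma_\infty^2\le-\ln\mathcal A+\tfrac12\ln8.\tag{B2}
$$

Equation (4) thus follows from Eq. (5). The argument also applies when $M$ is summed over a subset of $\mathcal D$.

By Ginibre's inequality, upper bounds on $G$ for the Klein bottle also hold for the Möbius strip. The lower bounds used for Eq. (5) will avoid the row $y=0$, so they hold on both surfaces.

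### B.2 Upper bound on correlations

Let $d(u,v)$ be the distance on $\Omega$, and let $d_x\le L$ be its horizontal part. Put

$$
\rho=\min\{d(u,v),\,d(u,v'),\,L,\,w\},\qquad n=\lfloor\rho/3\rfloor,\qquad\mu(0)=1 .
$$

We show that at every temperature

$$
G(u,v)\le C\mu(n)^2e^{-c\,d_x/w}.\tag{B3}
$$

For $n\ge1$, the boxes $u+\Lambda_n$, $v+\Lambda_n$ and their images are disjoint. Send the couplings along their boundaries to infinity, which can only increase $G$. The two boundaries become single spins $\vartheta_u,\vartheta_v$. Integrating out the interiors gives $G(u,v)\le\mu(n)^2\langle e^{i(\vartheta_u-\vartheta_v)}\rangle$. For $n=0$ this holds with $\vartheta=\theta$.

Next make the complex shift $\theta\to\theta+ih(x)$ of Ref. [4], with $h(x+L)=-h(x)$. Any $L$ consecutive increments of such an $h$ can be chosen freely. Let $h$ rise by $g/w$ on each of the $d_x$ steps from $v$ to $u$, where $g=\min(1,T/2)$. Omit the at most $4n$ steps that lie, modulo $L$, within either box, and set the remaining increments in the period to zero. With $j\ge d_x-4n$ rising steps,

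$$
|\langle e^{i(\vartheta_u-\vartheta_v)}\rangle|\le\exp\Big[-\frac{jg}{w}+Kwj\Big(\cosh\frac gw-1\Big)\Big]\le e^{-jg/2w}.
$$

Since $n\le w/3$, Eq. (B3) follows.

### B.3 At and below the transition

*Upper bounds.* Equation (6) gives $\mu(n)^2\le C[w/(1+\rho)]^{2-2\delta}\mu(w)^2$. The singularities at $v=u$ and $v=u'$ are integrable in two dimensions, and $L\ge p_0w$. Therefore

$$
\sum_{v\in\Omega}\mu(n)^2e^{-c\,d_x/2w}\le Cw^2\mu(w)^2.
$$

For $u=(x,y)\in\mathcal D$ and $v\in\mathcal D'$ we have $d_x\ge D_u:=\min(x+1,L-x)$. Moreover $\sum_{u\in\mathcal D}e^{-cD_u/2w}\le Cw^2$. Equations (B1) and (B3) now give

$$
\langle|M|^2\rangle\le CLw^3\mu(w)^2,\qquad\langle M^2\rangle\le Cw^4\mu(w)^2.\tag{B4}
$$

*Lower bounds.* Take $n=\lfloor\min(L,w)/50\rfloor$ and $Q=z+\Lambda_{20n}$, with $z$ on the row $\lfloor w/2\rfloor$. This square avoids both its image and the row $y=0$. Deleting all other bonds of the surface leaves the free planar model on $Q$. Ginibre's inequality and Eq. (A6) give $G(u,v)\ge c\mu(w)^2$ for $u,v\in z+\Lambda_{10n}$.

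Centering $Q$ on the seam provides at least $cw^4$ such pairs in $\mathcal D\times\mathcal D'$. Also, at least $cL/w$ disjoint translates of $Q$ fit in $\mathcal D$. Hence

$$
\langle|M|^2\rangle\ge cLw^3\mu(w)^2,\qquad\langle M^2\rangle\ge cw^4\mu(w)^2.\tag{B5}
$$

The unknown factor $\mu(w)^2$ cancels in the ratio, leaving $\mathcal A\asymp w/L$. This proves the first case of Eq. (5), and with it Eq. (4a).

*Square windows.* Fix $p$ and $\nu>0$, and let the constants depend on them. On the Klein bottle, let $M_{\mathcal W}$ be the magnetization of a square $\mathcal W\subset\mathcal D$ with side at least $\nu w$. Take $u$ in its right third and $v$ in its left third.

Let $Q$ consist of the $L$ columns starting at the middle of $\mathcal W$. Cut it horizontally at distance at least $w/5$ from both $u$ and $v'$. This is a planar rectangle disjoint from its image, and $u,v'$ are at distance at least $cw$ from its boundary. Equation (A6) gives $G(u,v')\ge c\mu(w)^2$, so $\langle M_{\mathcal W}^2\rangle\ge cw^4\mu(w)^2$. Since $\langle|M_{\mathcal W}|^2\rangle\le\langle|M|^2\rangle$, Eqs. (B2) and (B4) bound the plateau of $M_{\mathcal W}$.

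### B.4 Above the transition

We claim that $G(u,v)\le Ce^{-c\min(d(u,v),w)}$. Put $r=\lfloor\min(L,w)/4\rfloor$. If $d(u,v')\ge r$, the claim follows from Eqs. (B3) and (A4).

Otherwise $v'$ lies in the interior of $u+\Lambda_r$. Pin all spins outside this interior to zero, which increases $G(u,v)=\langle\cos(\theta_u+\theta_{v'})\rangle$. Then rotate the spins of the box by $\pi/4$, as in Ref. [10]. The observable becomes

$$
\cos\theta_u\sin\theta_{v'}+\sin\theta_u\cos\theta_{v'} .
$$

The two terms have equal means by reflection symmetry. The first averages to zero unless $u$ is connected to the boundary in $\omega$. By monotonicity and Eq. (A1), its mean is at most $\mu(r)$. Thus $G(u,v)\le2\mu(r)$, and the claim follows from Eq. (A4).

Taking the geometric mean of this bound and Eq. (B3) yields

$$
G(u,v)\le Ce^{-c\,d(u,v)}+Ce^{-cw}e^{-c\,d_x/w}.
$$

Summing, and using $d\ge d_x\ge D_u$ on $\mathcal D\times\mathcal D'$, gives $\langle|M|^2\rangle\le CLw$ and $\langle M^2\rangle\le Cw$.

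Conversely, the diagonal terms give $\langle|M|^2\rangle\ge L(w-1)$. By Ginibre's inequality, each seam bond contributes at least the correlation of an isolated bond, so $\langle M^2\rangle\ge cw$. Hence $\mathcal A\asymp1/L$, which completes the proof of Eqs. (5) and (4b).

## C. Comparison with spin-wave theory

Let $H=-\Delta$ be the lattice Laplacian on real fields with $\varphi_{u'}=-\varphi_u$, with scalar products taken over $\mathcal D$. The equation $Hf=1$ on $\mathcal D$ is solved by

$$
f(x)=\frac{L^2+1}{8}-\frac12\Big(x-\frac{L-1}2\Big)^2 .
$$

Its average is $\bar f=(L^2+2)/12$. Thus $(f,Hf)=(1,H^{-1}1)=N\bar f$ and $s=2T\bar f/N$.

### C.1 Lower bound at every size

Write the Gibbs weight as $e^{-V}$ and let $\partial_f=\sum_uf_u\partial_{\theta_u}$. Integration by parts gives

$$
\langle\partial_fF\rangle=\langle F\,\partial_fV\rangle,\qquad
\langle(\partial_fV)^2\rangle=\langle\partial_f^2V\rangle\le KN\bar f .
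$$

By the Cauchy–Schwarz inequality, $\langle F^2\rangle\ge\langle\partial_fF\rangle^2/(KN\bar f)$.

Take $F=\operatorname{Im}M^2=2XY$. Then $\partial_fF=2(XX_f-YY_f)$, where $X_f+iY_f=\sum_uf_ue^{i\theta_u}$. The measure is invariant under $x\to x+1$. Column sums of $\cos\theta$ are $L$-periodic, so $\langle XX_f\rangle=\bar f\langle X^2\rangle$.

Column sums of $\sin\theta$ are $L$-antiperiodic. Their covariance therefore commutes with the antiperiodic one-dimensional Laplacian, whose lowest eigenvalue is $4\sin^2(\pi/2L)\ge4/L^2$. It follows that

$$
\langle YY_f\rangle\le\frac{L^2}{4}\langle Y^2\rangle\le3\bar f\langle Y^2\rangle .
$$

Put $\beta=\langle Y^2\rangle/\langle M^2\rangle$ and $z=e^{2\sigma_\infty^2}-1$. We have shown that $\langle\partial_fF\rangle\ge2\bar f\langle M^2\rangle(1-2\beta)$. Since $\langle|M|^4\rangle\ge\langle M^2\rangle^2+\langle F^2\rangle$,

$$
z\ge2s\,[\max(1-2\beta,0)]^2\ge2s(1-4\beta).
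$$

The inequality $\langle|M|^4\rangle\ge\langle|M|^2\rangle^2$ also gives $z\ge(1+2\beta)^2-1\ge4\beta$. Hence $z\ge2s(1-z)$, which is the first inequality in Eq. (7). The second follows by integrating $[(1+4s)(1+2s)]^{-1}\ge1-6s$.

### C.2 The joint limit

Let $T\ln N\to0$ at fixed $p$, and fix $0<\tau<\pi/2$. In this subsection, constants depend only on $p$ and $\tau$.

*Vortices.* Let $\eta_e\in(-\pi,\pi]$ be the angle difference on a bond $e$. Positivity of the Fourier coefficients implies that replacing $\cos\eta_e$ by $\cos(\eta_e\mp\tau)$ cannot increase the partition function. Where $\pm\eta_e\ge\tau$, this replacement multiplies the weight by at least $e^{K(1-\cos\tau)}$. So all bonds satisfy $|\eta_e|<\tau$, except with probability at most $4Ne^{-K(1-\cos\tau)}=o(T)$.

On this event no plaquette holds a vortex, and $\theta$ lifts to a real function on $\mathbb Z^2$. Modulo $2\pi$, it has the unique form

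$$
\theta=\pi k+2\pi jy/w+\varphi,\qquad k\in\{0,1\},\quad j\in\mathbb Z,\quad\varphi_{u'}=-\varphi_u ,
$$

in which the increments of the right-hand side are the $\eta_e$.

*Windings.* Let $\mathcal Z(\alpha)$ be the integral of the Gibbs weight over $\varphi$, with $\alpha$ added to each vertical gradient and all $|\eta_e|<\tau$. Sector $j$ has weight $\mathcal Z(2\pi j/w)$.

The function $\cos\eta+\frac12\eta^2\cos\tau$ is concave on $|\eta|<\tau$, and $\sum_e\eta_e^2=\sum_e(\nabla_e\varphi)^2+N\alpha^2$. Hence $\mathcal Z(\alpha)\exp(\frac12KN\alpha^2\cos\tau)$ is log-concave. It is also even, so it is maximal at $\alpha=0$. Sector $j$ thus has relative weight at most $e^{-2\pi^2j^2Kp\cos\tau}$, and the sectors $j\ne0$ have total probability $o(T)$.

*The sector $j=0$.* Let $m=M/N$. Since $m^2$ does not depend on $k$, take $k=0$. The law of $\varphi$ is even and supported on a convex set, with $V''\ge(K\cos\tau)H$.

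The eigenvalues of $H$ are among the non-zero Laplacian eigenvalues of the torus $\Omega$. Therefore $\|H^{-1}\|\le CN$ and $\operatorname{tr}H^{-1}\le CN\ln N$. The Brascamp–Lieb inequality gives $\sum_u\langle\varphi_u^2\rangle\le CTN\ln N=o(N)$.

With $\|g\|_*^2=(\bar g,H^{-1}g)$, it follows that $\langle m^2\rangle\to1$ and $\langle\|e^{i\varphi}-1\|_*^2\rangle=o(N^2)$, whereas $\|1\|_*^2=N\bar f\asymp N^2$. Since $\nabla m^2=2im\,e^{i\varphi}/N$ and $|m|\le1$, a second use of the Brascamp–Lieb inequality gives

$$
\operatorname{Var}(m^2)\le\frac{4T\,\langle\|e^{i\varphi}\|_*^2\rangle}{N^2\cos\tau}=\frac{2s}{\cos\tau}\,[1+o(1)].
$$

The excluded configurations add only $o(T)=o(s)$ to this variance. By Eq. (3), $e^{2\sigma_\infty^2}-1=\operatorname{Var}(m^2)/\langle m^2\rangle^2$, so $\limsup\sigma_\infty^2/s\le1/\cos\tau$. Letting $\tau\to0$ and combining with Eq. (7) proves Eq. (8).
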